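\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Symp}{\mathit{Symp}}
\newcommand{\Ham}{\mathit{Ham}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Dehn twists in divisors and $D_4$ configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tonkonog's theorem on the infinite order of Dehn twists in hypersurfaces of Grassmannians. A hypersurface of degree at least three contains a Lagrangian sphere which meets three disjoint vanishing spheres, once each. If the twists had finite order, the Floer cohomology of that sphere would be an algebra of dimension at most two with three distinct characters. The argument also removes the involution from the hypotheses of Tonkonog's theorem for general divisors.
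\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Overview}
A parametrised Lagrangian sphere $L$ in a closed symplectic manifold $X$ of dimension $2m$ determines a Dehn twist $\tau_L$. By its \emph{order} we always mean its order in $\Symp(X)/\Ham(X)$. If $m$ is odd and $[L]\neq0$ in rational homology, the order is infinite by the Picard--Lefschetz formula. If $m$ is even, $\tau_L^2$ acts trivially on homology, and finding the order is a symplectic problem.

Tonkonog \cite{To15} solved this problem for vanishing spheres in a large class of divisors. His proof rests on the elliptic relation, an identity between supertraces on fixed point Floer cohomology. Here we prove his theorem on Dehn twists directly, using the product on Lagrangian Floer cohomology in characteristic two. The elliptic relation is neither used nor reproved.

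\subsection{Dehn twists around vanishing spheres}
A \emph{vanishing sphere} in a smooth divisor is the vanishing cycle of a nodal degeneration within its linear system; see Subsection~\ref{sub:van}. All divisors below have positive dimension, and spheres may be parametrised in any way.

\begin{theorem}[{Tonkonog \cite[Theorem 1.2]{To15}}]
\label{th:grass}
Assume that $3\le d\le n$ or $d\ge k(n-k)+n-2$. Then for every smooth divisor $X\subset Gr(k,n)$ in $|\cO(d)|$ and every vanishing sphere $L\subset X$, the twist $\tau_L$ has infinite order.
\end{theorem}

A symplectic manifold $(X^{2m},\omega)$ satisfies the \emph{$W^+$ condition} if no class in $\pi_2(X)$ has both positive area and $2-m\le c_1\le -1$. Theorem~\ref{th:grass} is a special case of the next statement.

\begin{theorem}
\label{th:general}
Let $\cL$ be a very ample line bundle on a compact connected K\"ahler manifold $Y$, and let $d\ge3$. If a smooth divisor $X\in|\cL^{\otimes d}|$ satisfies the $W^+$ condition, then the twist around any vanishing sphere in $X$ has infinite order.
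\end{theorem}

In \cite[Theorem 1.13]{To15} this is proved when $(Y,\cL)$ has a holomorphic involution with a suitable fixed locus.

\subsection{A criterion for infinite order}
Two Lagrangians \emph{meet once} if they have exactly one common point and are transverse there. A \emph{$D_4$ configuration} $(K;L_1,L_2,L_3)$ consists of four Lagrangian spheres such that the $L_i$ are pairwise disjoint and each of them meets $K$ once.

\begin{theorem}
\label{th:D4}
Let $X^{2m}$ be a closed symplectic manifold satisfying the $W^+$ condition, with $m\ge2$ even. For any $D_4$ configuration $(K;L_1,L_2,L_3)$ in $X$, at most one of $\tau_{L_1},\tau_{L_2},\tau_{L_3}$ has finite order.
\end{theorem}

\begin{remark}
Two spheres $L_i$ would not suffice. The del Pezzo surface of degree five contains a pentagon of Lagrangian spheres whose twists all have order two \cite[Section 1]{SeL4D}.
\end{remark}

\subsection{Outline of the proof}
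The algebra $HF(K,K)$ acts on the line $HF(L_i,K)$ by a character $\chi_i$. After a perturbation, $K$ and $\tau_{L_1}^{\pm1}K$ meet once, and this point is a morphism between them. It acts non-trivially on $HF(L_2,K)$ because of a constant triangle, and by zero on $HF(L_1,K)$ because of parity. If $\tau_{L_1}$ has finite order, iterating this morphism leads back to $K$ and gives an element of $HF(K,K)$ on which $\chi_1$ vanishes and $\chi_2$ does not. If two of the twists have finite order, all three characters are therefore distinct, which is impossible since $\dim HF(K,K)\le2$.

This is carried out in Section~\ref{sec:D4}. In Section~\ref{sec:van} we obtain a $D_4$ configuration of vanishing spheres from a single cubic polynomial, and in Section~\ref{sec:proofs} we deduce Theorems~\ref{th:grass} and~\ref{th:general}. Section~\ref{sec:found}, which is not needed for monotone $X$, checks that Floer cohomology of spheres is available under the $W^+$ condition.

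\subsection{Earlier approaches}
Tonkonog bounds the rank of fixed point Floer cohomology by a Lefschetz number on the fixed locus of an involution. He derives the bound from the elliptic relation, and also sketches a direct derivation by a sign computation. To apply it, he constructs an invariant smooth divisor with an invariant pair of spheres, and analyses involutions of Grassmannians case by case. None of these steps occurs here.

The closest precedent for our parity argument is Seidel's grading argument for $c_1=0$ \cite{Se00}, which compares the effect of a twist on the degrees of two intersection points. The morphism from $K$ to its twist is suggested by his exact sequence \cite{Se03}, although we do not use that sequence. Iterated twists were related to the algebra $HF(L,L)$ by Keating \cite{Ke14} and in the last section of \cite{To15}; Biran and Membrez \cite{BM16} study this algebra through quantum cohomology. The idea that $D_4$ has one leaf too many appears in work of Kawamoto \cite[Theorem B]{Ka23}. Using idempotents and spectral invariants, he excludes $D_4$ configurations from monotone manifolds with $m$ even and semisimple quantum cohomology. Our cubic is a real morsification in the manner of A'Campo \cite{AC75}, and the neck-stretching argument of Section~\ref{sec:found} is Welschinger's \cite[Section 4]{We10}, \cite{We08}.

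\section{Dehn twists in a $D_4$ configuration}
\label{sec:D4}

In this section $X^{2m}$ is as in Theorem~\ref{th:D4}.

\subsection{Floer cohomology of Lagrangian spheres}

\begin{definition}
A triple of Lagrangians $(A,B,C)$ is \emph{positive} if any two of them meet once, all at the same point $y$, and the constant triangle at $y$ has Fredholm index zero. Here the sides of the triangle are ordered as for the product $CF(B,C)\otimes CF(A,B)\to CF(A,C)$.
\end{definition}

This index depends only on the three tangent spaces at $y$, and is additive under direct sums. For three distinct lines in the plane, it is $0$ for one cyclic order and $-1$ for the other.

\begin{proposition}
\label{prop:floer}
Let $\cS$ be a finite family of oriented Lagrangian spheres in $X$, possibly with repetitions, and let $K\in\cS$. Assume that any two members are joined by a chain in $\cS$ whose consecutive terms meet once. Then $\cS$ is the set of objects of a $\Z/2$-graded category over a field $\Bbbk$, with morphism spaces $HF(A,B)$, such that:
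\begin{enumerate}
\item[(F1)] $\dim HF(K,K)\le2$;
\item[(F2)] if $A$ and $B$ meet once, $HF(A,B)$ is one-dimensional, and its two possible degrees correspond to the two possible signs of $A\cdot B$;
\item[(F3)] if $A$ is Hamiltonian isotopic to $K$, then $HF(A,K)$ contains an invertible morphism;
\item[(F4)] if $(A,B,C)$ is positive, the composition $HF(B,C)\otimes HF(A,B)\to HF(A,C)$ is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for monotone $X$]
We use the usual Donaldson category \cite{Oh93}, \cite[Section 8]{Se08}, \cite[Section 2]{Sh16}. Take $\Bbbk=\Lambda$, the Novikov field of series $\sum a_iq^{\lambda_i}$ with $a_i\in\Z/2$ and real $\lambda_i\to+\infty$. The spheres are simply connected, hence monotone. For pairs that meet once use the zero Hamiltonian, and for $(K,K)$ use a small Hamiltonian with two chords.

The differential on $CF(A,B)$ satisfies $\partial^2=(w_A-w_B)\,\mathrm{Id}$, where $w_A$ counts Maslov index two discs through a point of $A$. If $A$ and $B$ meet once, then $\partial=0$ because $\partial$ is odd, so $w_A=w_B$. Thus $w$ is constant on $\cS$ and the category is defined. Properties (F1) and (F2) hold by construction, and (F3) is Hamiltonian invariance.

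For a positive triple, define the product with no Hamiltonian term and a generic domain-dependent almost complex structure. Non-constant triangles are then regular and have positive area. An element of the kernel of the linearised operator at the constant triangle is a decaying holomorphic map to $T_yX$ with boundary on linear Lagrangians. Its energy vanishes by Stokes' theorem, so it is zero. As the index is zero, the constant triangle is regular too. The structure constant of the product is therefore $1+(\text{positive powers of }q)$, which proves (F4).
\end{proof}

The general case is proved in Section~\ref{sec:found}.

\subsection{Perturbing a Dehn twist}
We recall the definition of $\tau_L$ from \cite[Section 16c]{Se08}. Identify a neighbourhood $U$ of $L$ with $\{|\xi|<2\epsilon\}\subset T^*S^m$, extending the parametrisation of $L$. Let $\sigma_t$ be the unit speed geodesic flow of the round metric; it has period $2\pi$. Choose a smooth function $\alpha\colon[0,\infty)\to[0,\pi]$ equal to $\pi$ near $0$ and to $0$ on $[\epsilon,\infty)$. Then $\tau_L$ is $\sigma_{\alpha(|\xi|)}$ on $U\setminus L$, the antipodal map on $L$, and the identity outside $U$. Up to Hamiltonian isotopy it depends only on the parametrised sphere. We fix signs so that $\sigma_t$ is the Hamiltonian flow of $|\xi|$.

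\begin{lemma}
\label{lem:twist}
Let $K,L,N$ be Lagrangian spheres such that $L$ and $N$ are disjoint and each meets $K$ once. There is a symplectomorphism $\psi$, Hamiltonian isotopic to $\tau_L$ or to $\tau_L^{-1}$, such that:
\begin{enumerate}
\item $\psi$ maps $L$ to itself reversing orientation, and $N$ to itself preserving orientation;
\item the triple $(N,K,\psi K)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K\cap L=\{x\}$ and $K\cap N=\{y\}$. Choose $U$ small, with closure disjoint from $N$, and so that $K\cap U$ is the cotangent fibre over $x$. All smoothly embedded $m$-discs in $S^m$ are equivalent under diffeomorphisms \cite{Pa60}. Hence the function $|\xi|^2/2$ on $K\cap U$ extends to a Morse function $h$ on $K$ whose only other critical point is a maximum at $y$. Extend $h$ to a function $H$ on $X$ which equals $|\xi|^2/2$ on $U$ and is constant on $N$. Its Hamiltonian flow $\phi_t$ preserves $U$ and $N$, and fixes $L$ pointwise. It also fixes $y$, because $dH$ vanishes on both $T_yK$ and $T_yN$.

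Put $\psi=\phi_\delta\circ\tau_L$ for a small $\delta>0$. Then (1) holds, since the antipodal map of an even-dimensional sphere reverses orientation.

On $U$, the map $\psi$ moves base points along great circles by the distance $\alpha(|\xi|)+\delta|\xi|$, which lies strictly between $0$ and $2\pi$. So $\psi K$ does not meet $K$ in $U$. Outside $U$ it coincides with $\phi_\delta K$. In a Weinstein neighbourhood of $K$, the latter is the graph of a one-form $\pm\delta\,dh+O(\delta^2)$, so it meets $K$ only at $x$ and $y$, transversely. Thus $\psi K$ meets $K$ once, at $y$. It also meets $N=\psi N$ once, at $y$.

In the splitting $T_yX=T_yK\oplus T_yN$, the space $T_y(\psi K)$ is the graph of the symmetric form $\pm\delta\operatorname{Hess}_yh+O(\delta^2)$, which is definite. Diagonalising it writes the three tangent spaces as a sum of $m$ copies of one triple of lines. Hence either $(N,K,\psi K)$ or $(N,\psi K,K)$ is positive. In the second case, applying $\psi^{-1}$ shows that $(N,K,\psi^{-1}K)$ is positive, and we replace $\psi$ by $\psi^{-1}$.
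\end{proof}

\subsection{Three characters}

\begin{proof}[Proof of Theorem~\ref{th:D4}]
Suppose, after renumbering, that $\tau_{L_1}^r$ and $\tau_{L_2}^r$ are Hamiltonian for some $r\ge1$. For each pair $i<j$, let $\psi_{ij}$ be given by Lemma~\ref{lem:twist} with $(L,N)=(L_i,L_j)$. Since $i\le 2$, the map $\psi_{ij}^r$ is Hamiltonian. Orient $K$ and the $L_i$, and apply Proposition~\ref{prop:floer} to these four spheres together with the oriented spheres $\psi_{ij}^\ell K$, $1\le\ell\le r$.

By (F2), composition with $a\in HF(K,K)$ acts on the line $HF(L_i,K)$ as a scalar $\chi_i(a)$. This defines three homomorphisms of unital algebras
$$
\chi_1,\chi_2,\chi_3\colon HF(K,K)\to\Bbbk .
$$
We claim that they are distinct.

Fix $i<j$ and write $K_\ell=\psi_{ij}^\ell K$. Applying $\psi_{ij}^\ell$ to the spheres in Lemma~\ref{lem:twist}, we see that $(L_j,K_\ell,K_{\ell+1})$ is positive, that $L_i$ meets $K_\ell$ once, and that
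\begin{equation}
\label{eq:signs}
L_j\cdot K_{\ell+1}=L_j\cdot K_\ell,\qquad L_i\cdot K_{\ell+1}=-L_i\cdot K_\ell .
\end{equation}
For $0\le\ell<r$, let $\theta_\ell$ span the line $HF(K_\ell,K_{\ell+1})$. Composition with $\theta_\ell$ gives maps
$$
HF(L_j,K_\ell)\to HF(L_j,K_{\ell+1}),\qquad HF(L_i,K_\ell)\to HF(L_i,K_{\ell+1}).
$$
The first is an isomorphism by (F4). By (F2) and \eqref{eq:signs}, its source and target have the same degree, so $\theta_\ell$ is even. The source and target of the second map have opposite degrees, so that map is zero.

By (F3) there is an invertible morphism $c\in HF(K_r,K)$. The element
$$
a=c\,\theta_{r-1}\cdots\theta_1\theta_0\ \in\ HF(K,K)
$$
has $\chi_j(a)\neq0$ and $\chi_i(a)=0$, which proves the claim. Distinct characters of an algebra are linearly independent, so $\dim HF(K,K)\ge3$. This contradicts (F1).
\end{proof}

\section{Constructing vanishing spheres}
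\label{sec:van}

Let $Y$, $\cL$ and $d\ge3$ be as in Theorem~\ref{th:general}, with $\dim_\C Y=m+1\ge2$.

\subsection{Vanishing spheres}
\label{sub:van}
We use the following classical facts \cite{Ka73,La81}. The singular divisors form an irreducible hypersurface $\Delta\subset|\cL^{\otimes d}|$, so its smooth locus $\Delta^{reg}$ is connected. A divisor in $\Delta^{reg}$ has one singular point, which is a node. A generic line meets $\Delta$ only in $\Delta^{reg}$, transversely; such a line is a Lefschetz pencil.

Let $u$ be a germ of a holomorphic disc in $|\cL^{\otimes d}|$, transverse to $\Delta^{reg}$ at $u(0)$. Take a path which starts as $u(t)$, $t\ge0$, never returns to $\Delta$, and ends at $X$. The K\"ahler form of $Y$ defines symplectic parallel transport along this path. The points of $X$ which are carried to the node form a Lagrangian sphere \cite[Section 16b]{Se08}. Such spheres and their Hamiltonian images are the \emph{vanishing spheres}.

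Near the node, the divisors $u(t)$ are the level sets of a holomorphic function $f$ with a non-degenerate critical point $v$. For any such function, parallel transport along the segment from $f(v)$ to $t$ follows the gradient lines of $\Re(e^{-i\vartheta}f)$, where $\vartheta=\arg(t-f(v))$. So the vanishing sphere is the intersection of $\{f=t\}$ with the unstable manifold of $v$. By the stable manifold theorem, it varies smoothly with $f$, $t$ and the metric.

The next lemma is the symplectic form of Lefschetz's conjugacy of vanishing cycles. It also appears in \cite[Section 3]{To15}; we include the standard proof.

\begin{lemma}
\label{lem:unique}
If $L\subset X$ and $L'\subset X'$ are vanishing spheres in smooth members of $|\cL^{\otimes d}|$, there is a diffeomorphism $X\to X'$ taking $L$ to $L'$. For $m\ge2$ it can be chosen symplectic.
\end{lemma}

\begin{proof}
Let $u_0,u_1$ be the germs defining the two spheres. Both $\Delta^{reg}$ and the set of vectors transverse to it at a point are connected, so $u_0$ and $u_1$ are joined by a smooth family of transverse germs $u_s$. By parallel transport we may assume that $X=u_0(\delta)$ and $X'=u_1(\delta)$ for a small $\delta>0$. The vanishing spheres in the divisors $u_s(\delta)$ vary smoothly with $s$. Parallel transport in $s$ turns them into a Lagrangian isotopy in a fixed manifold. This extends to an ambient isotopy, which can be chosen Hamiltonian when $H^1(S^m;\R)=0$.
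\end{proof}

\subsection{A $D_4$ configuration from a cubic}

\begin{proposition}
\label{prop:config}
Some smooth member of $|\cL^{\otimes d}|$ contains a $D_4$ configuration of vanishing spheres.
\end{proposition}

\begin{proof}
First work in $\C^{m+1}$ with the flat metric, and set
$$
f(z)=z_1z_2(1-z_1-z_2)-z_3^2-\dots-z_{m+1}^2 .
$$
This function has four critical points, all real and non-degenerate. Three of them, $v_1,v_2,v_3$, are the vertices of the triangle $z_1,z_2\ge0$, $z_1+z_2\le1$ in the real $(z_1,z_2)$-plane, and have critical value $0$. The fourth, $v_0$, is the centre of the triangle, with value $1/27$. For a small $t>0$, let $K,L_1,L_2,L_3\subset\{f=t\}$ be the vanishing spheres of $v_0,v_1,v_2,v_3$ along real segments. Each $L_i$ is close to $v_i$, so the $L_i$ are disjoint.

The gradient flow of $\Re f$ commutes with complex conjugation, and so preserves $\R^{m+1}$. Let $\Omega$ be the component of $\{f>0\}\subset\R^{m+1}$ lying over the interior of the triangle. It is bounded and contains no critical point except $v_0$. So all of $\Omega$ flows up to $v_0$, and by dimension it is a neighbourhood of $v_0$ in the stable manifold. Therefore $K=\Omega\cap\{f=t\}$.

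For $i\ge1$ we have $L_i=W_i\cap\{f=t\}$, where $W_i$ is the unstable manifold of $v_i$. The Hessian of $f|_{\R^{m+1}}$ at $v_i$ has exactly one positive eigenvalue, so the fixed locus of conjugation on $W_i$ is a curve. Its two branches leave $v_i$ in opposite directions, and exactly one lies in $\Omega$. Hence $K\cap L_i$ is a single point. A vector tangent to both spheres there is real and tangent to $W_i$, so it is tangent to the curve. It is also killed by $df$, so it is zero. Thus $(K;L_1,L_2,L_3)$ is a $D_4$ configuration.

Now choose sections $s_0,\dots,s_{m+1}$ of $\cL$ such that the ratios $s_j/s_0$, $j\ge1$, are coordinates centred at a point of $Y$, and the K\"ahler form $\omega$ is standard at that point. Put $z_j=s_j/(\epsilon s_0)$. As $\epsilon\to0$, the form $\epsilon^{-2}\omega$ converges smoothly to the flat form on every ball in the coordinates $z$. Fix a ball containing all gradient lines used above, and take $\epsilon$ small.

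Since $d\ge3$, both $S_0=s_0^d$ and $S_1=s_0^df(z)$ are global sections of $\cL^{\otimes d}$. Perturb them slightly so that they span a Lefschetz pencil. On the ball, $S_1/S_0$ is then close to $f$. Perturb $t\in\C$ so that it lies on no real line through two singular values of the pencil. The segments from $t$ to the four perturbed critical values define vanishing spheres in the smooth divisor $\{S_1=tS_0\}$. They are $C^1$-close to $K,L_1,L_2,L_3$, and so form a $D_4$ configuration.
\end{proof}

\section{Proofs of the theorems about divisors}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Let $L\subset X$ be a vanishing sphere, and let $(K;L_1,L_2,L_3)$ in $X'$ be the configuration from Proposition~\ref{prop:config}. Lemma~\ref{lem:unique} gives maps $g_i\colon X\to X'$ with $g_i(L)=L_i$.

If $m$ is odd, put $\kappa=[g_1^{-1}K]$, so that $\kappa\cdot[L]=\pm1$. The Picard--Lefschetz formula gives $(\tau_L^r)_*\kappa=\kappa\pm r[L]$, which differs from $\kappa$ for every $r\neq0$.

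If $m$ is even, the $g_i$ are symplectic, so $X'$ satisfies the $W^+$ condition. Parametrise $L_i$ using $g_i$. The three twists $\tau_{L_i}=g_i\tau_Lg_i^{-1}$ then have the same order as $\tau_L$, and this order is infinite by Theorem~\ref{th:D4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:grass}]
Here $m=k(n-k)-1\ge1$, so $n\ge3$, and $d\ge3$ in both ranges. By adjunction, $c_1(X)$ is $n-d$ times the hyperplane class. A class of positive area thus has $c_1\ge0$ in the first range, and $c_1\le n-d\le1-m$ in the second. So the $W^+$ condition holds and Theorem~\ref{th:general} applies.
\end{proof}

\section{Floer cohomology without monotonicity}
\label{sec:found}

It remains to prove Proposition~\ref{prop:floer} under the $W^+$ condition alone. We show that below any given energy, a Lagrangian sphere can be made to behave as a monotone one does.

\subsection{Excluding discs of non-positive index}
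Write $\mu$ for the Maslov index, which equals $2c_1$ on spheres. The following argument is due to Welschinger; compare \cite[Th\'eor\`emes 4.1 and 4.2]{We10}.

\begin{lemma}
\label{lem:neck}
Let $A\subset X$ be a Lagrangian sphere and $E>0$. There is a non-empty open set of compatible almost complex structures $J$ with the following property. Every non-constant $J$-holomorphic sphere, or disc with boundary on $A$, of area at most $E$ has $\mu\ge0$, and has $\mu\ge2$ if it meets $A$.
\end{lemma}

\begin{proof}
The property is open by Gromov compactness. To achieve it, give $A$ a round metric and stretch the neck along the boundary of a Weinstein neighbourhood. This gives structures $J_\nu$ converging to a structure $J_\infty$ on $X\setminus A$ with a negative cylindrical end. Take $J_\infty$ generic outside the neighbourhood.

Let $C$ be a simple finite energy $J_\infty$-curve of genus zero with $p$ punctures, asymptotic to closed geodesics $\gamma_1,\dots,\gamma_p$. It defines a class in $H_2(X,A)$. It leaves the neighbourhood by exactness, so it is regular. The dimension formula for punctured curves \cite[Section 2]{CM18} gives
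$$
0\le(m-3)(2-p)+\mu(C)-\sum_{j=1}^p\operatorname{ind}(\gamma_j),
$$
where $\operatorname{ind}$ is the Morse index. If $p=0$, then $c_1(C)\ge3-m$, so $\mu(C)\ge0$ by the $W^+$ condition. Closed geodesics on the round sphere have index at least $m-1$, so for $p\ge1$ we get
$$
\mu(C)\ge2+2(p-1)(m-2)\ge2 .
$$
The bounds $\mu\ge0$ and $\mu\ge2$ pass to multiple covers.

Suppose that $J_\nu$-curves $u_\nu$ violate the property for infinitely many $\nu$. By the compactness theorem of symplectic field theory \cite[Sections 10 and 11.3]{BEHWZ}, a subsequence converges to a connected holomorphic building of genus zero. Its part in $X\setminus A$ is non-empty by exactness, and for large $\nu$ the classes of its components there add up to $[u_\nu]\in H_2(X,A)$. So $\mu(u_\nu)\ge0$. If the $u_\nu$ meet $A$, then one of these components has a puncture by connectedness, so $\mu(u_\nu)\ge2$. This is a contradiction.
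\end{proof}

\subsection{Removing the energy bound}

\begin{proof}[Proof of Proposition~\ref{prop:floer} in general]
Fix Hamiltonians for all pairs in $\cS$ as in the monotone case; this fixes the generators of the complexes. For each member $A$ other than $K$ that is Hamiltonian isotopic to $K$, fix a Hamiltonian isotopy $\varphi_t$ with $\varphi_1K=A$. The monotone construction uses finitely many operations: differentials, products, units, the elements defined by the moving boundary conditions $\varphi_tK$ and their reverses, and the homotopies expressing associativity, unitality and invertibility. These satisfy finitely many identities. Each operation and identity comes from moduli spaces of dimension at most one, over a surface or a one-parameter family of surfaces.

Given $E$, choose a generic $J_A$ as in Lemma~\ref{lem:neck} for each $A\in\cS$, taking $J_A=(\varphi_1)_*J_K$ when an isotopy has been fixed. Use generic domain-dependent structures equal to $J_A$ along a boundary labelled by $A$, and to $(\varphi_t)_*J_K$ along a moving boundary. Consider bubbling in the above moduli spaces at energy at most $E$.
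\begin{itemize}
\item Disc bubbles have $\mu\ge2$ by Lemma~\ref{lem:neck}. Those with $\mu=2$ are therefore simple \cite{La11}, and hence regular.
\item The almost complex structures vary in families of dimension at most three. A simple sphere which occurs thus has $2m-6+2c_1+3\ge0$, that is, $c_1\ge2-m$. By the $W^+$ condition, all sphere bubbles have $c_1\ge0$.
\item Meeting a sphere with $c_1=0$ is a condition of codimension two, so it is generically avoided, as in \cite{HS95}. This includes the discs with $\mu=2$ through a generic point or path in $A$, which define $w_A$.
\end{itemize}
Every remaining bubble lowers the index by at least two, exactly as in the monotone case. So below energy $E$ we obtain the same identities, including $\partial^2=(w_A-w_B)\,\mathrm{Id}$.

We can keep all Hamiltonian terms $C^1$-bounded independently of $E$. The topological energy $e$ of a solution then differs from its geometric energy by at most a constant $c$. Count only solutions and discs with $e\le E-c$, with weight $q^{e}$. For each integer $E>c$ this gives structure constants in $\Lambda$ of $q$-adic valuation at least $-c$. They satisfy the identities up to errors whose valuations tend to infinity with $E$.

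Let $R$ be the ring of sequences $(\lambda_E)$ in $\Lambda$ whose valuations are bounded below. The sequences whose valuations tend to infinity form a proper ideal. Let $\Bbbk$ be the quotient of $R$ by a maximal ideal containing it. The structure constants define elements of the field $\Bbbk$, and there the identities hold exactly. As before, $w$ is constant on $\cS$, and taking cohomology gives a category with properties (F1)--(F3). For a positive triple, the constant triangle shows that the structure constant has valuation zero for every $E$. It is therefore a unit of $R$ and is non-zero in $\Bbbk$. This proves (F4).
\end{proof}

\end{document}
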